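\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\chr}{{\rm char}\,}

\title[Noether's problem beyond class number one]{Noether's problem for
abelian extensions of cyclic groups beyond class number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip 18pt

\begin{abstract}
For a field $K$ and a finite group $G$, let $K(G)$ be the fixed field of
the regular action of $G$ on a rational function field in $|G|$
variables. Noether's problem is to decide whether $K(G)$ is rational over
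$K$. Suppose that $G$ has an abelian normal subgroup with cyclic quotient
of order $n$, and that $K$ has enough roots of unity. The known positive
answers require certain ideals of cyclotomic rings to be principal, and
the first undecided case is $n=23$. We show that in positive
characteristic a non-principal ideal need not be an obstruction. Our first
main result is that $K(G)$ is rational for \emph{every} such group if
$n=23$ and $\chr K=47$, or if $n=29$ and $\chr K=59$. Stable rationality
holds in a suitable characteristic for $n=39,52,56,72$. Our second main
result is a rationality criterion in characteristic $p$ for
$n=p-1,\ (p-1)/2,\ (p-1)/3$. For every $p\geq 73$ it applies to infinitely
many metacyclic groups whose ideals are not principal. The problem in
characteristic $0$ is not settled here.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

An extension $L$ of a field $K$ is \emph{rational} over $K$ if it is
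purely transcendental, and \emph{stably rational} if $L(z_1,\dots,z_r)$ is
rational over $K$ for some $r$. Throughout, $z_1,z_2,\dots$ denote
independent variables over the field to which they are adjoined. A finite
group $G$ acts on $K(x(g):g\in G)$ by $h\cdot x(g)=x(hg)$, and we write
$K(G)$ for the fixed field. \emph{Noether's problem} is the question
whether $K(G)$ is rational over $K$. By $\zeta_e\in K$ we mean that $K$
contains a primitive $e$-th root of unity; in particular $\chr K\nmid e$.

Fischer's theorem says that $K(V)^G$ is rational for every representation
$V$ of an abelian group $G$ of exponent $e$, provided $\zeta_e\in K$. The
next class to consider consists of the groups having an abelian normal
subgroup with cyclic quotient. For these groups the work of Haeuslein
\cite{Ha} and Hajja \cite{Haj} led to the following result.

\begin{theorem}[Kang {\cite[Theorem 1.4]{Ka}}]\label{tKang}
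Suppose that $H$ is an abelian normal subgroup of a finite group $G$ of
exponent $e$, that $G/H$ is cyclic of order $n$, and that $\zeta_e\in K$.
If $\Z[\zeta_n]$ has class number one, then $K(V)^G$ is rational over $K$
for every finite-dimensional representation $V$ of $G$ over $K$.
\end{theorem}

By Masley and Montgomery \cite{MM}, the hypothesis on $\Z[\zeta_n]$ holds
for only finitely many $n$, and it first fails at $n=23$. Michailov
\cite{Mi} removed it for certain $p$-groups. For metacyclic groups, Chu and
Huang \cite{CH} and then Kang and Zhou replaced it by a condition on
individual ideals.

\begin{theorem}[Kang and Zhou {\cite[Theorem 1.6]{KZ}}]\label{tKZ}
Let $q$ be odd, let $t$ have order $n$ in $(\Z/q\Z)^\times$, and let
$G=\langle\sigma,\tau:\sigma^q=\tau^n=1,\ \tau^{-1}\sigma\tau=\sigma^t\rangle$.
Assume that $\zeta_q,\zeta_n\in K$ and that the ideal
$\langle\zeta_d-t,q\rangle$ of $\Z[\zeta_d]$ is principal for every
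$d\mid n$. Then $K(G)$ is rational over $K$.
\end{theorem}

What happens when such an ideal is not principal is a long-standing
question; see the introductions of \cite{CH,KZ}. Beneish and Ramsey
obtained stable rationality for all $C_n$-lattices under an additional
hypothesis, but that hypothesis turned out to be equivalent to class number
one (see \cite[Section 5]{KZ}). We know of no field $K$ and no group of the
above kind, of order prime to $\chr K$ and with a non-principal ideal, for
which stable rationality has been proved.

The difficulty can be stated precisely. Let $\pi=\langle\tau\rangle$ be
cyclic of order $n$. For a $\pi$-lattice $M$, write $K(M)$ for the fraction
field of the group algebra $K[M]$, with $\pi$ acting trivially on $K$. For
a prime $p\equiv1\pmod n$ and an integer $t$ of order $n$ modulo $p$, put
\[
M_t=\langle\tau-t,\,p\rangle\subset\Z\pi,\qquad
\mathfrak p_t=\langle\zeta_n-t,\,p\rangle\subset\Z[\zeta_n].
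\]
The lattice $M_t$ is the one behind Swan's counterexample to Noether's
problem over $\Q$, where $p=47$ \cite{Sw1}. If $\zeta_n\in K$, then
$K(M_t)^\pi(z_1)$ is the function field of a torus over a rational
function field $K(T)$, split by $K(T^{1/n})$. This torus is stably rational
over $K(T)$ if and only if $\mathfrak p_t$ is principal. So for a
non-principal ideal, no change of variables that keeps $T$ as a coordinate
can succeed. We find one that does not keep $T$.

\begin{theorem}\label{tkey}
Let $p$ be a prime and let $n\geq2$ be a divisor of $p-1$ with
$(p-1)/n\leq3$. Let $K$ be any field of characteristic $p$. Then
$K(M_t)^\pi(z_1,\dots,z_{p+1-n})$ is rational over $K$, whether or not
$\mathfrak p_t$ is principal.
\end{theorem}

Since only the class of an ideal matters, Theorem \ref{tkey} also applies
to groups of order prime to $p$. Our first main result settles the first
open case $n=23$, for all groups at once, in characteristic $47$.

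\begin{theorem}\label{tmain1}
Let $(n,p)$ be one of the pairs
\[
(23,47),\quad(29,59),\quad(39,79),\quad(52,53),\quad(56,113),\quad(72,73),
\]
and let $K$ be a field of characteristic $p$. Let $G$ be a finite group of
exponent $e$ with an abelian normal subgroup $H$ such that $G/H$ is cyclic
of order $n$. In {\rm(2)} and {\rm(3)} assume that $\zeta_e\in K$.
\begin{enumerate}
\item $K(M)^\pi$ is stably rational over $K$ for every $\pi$-lattice $M$.
\item $K(V)^G$ is stably rational over $K$ for every finite-dimensional
representation $V$ of $G$ over $K$.
\item If $n=23$ or $29$, then $K(G)$ is rational over $K$. So is $K(V)^G$
whenever $\dim V\geq p+1$.
\end{enumerate}
\end{theorem}

The list contains every $n\not\equiv2\pmod4$ for which $\Z[\zeta_n]$ has
class number $2$ or $3$ \cite{Ma}. As an example, take
$G=C_{139}\rtimes C_{23}$. The equation $u^2+23v^2=4\cdot139$ has no
integer solution, so the primes of $\Z[\zeta_{23}]$ above $139$ are not
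principal and Theorem \ref{tKZ} does not apply. Nevertheless
$\overline{\F}_{47}(G)$ is rational.

Our second main result covers infinitely many $n$. Let $A$ be a finite
$\pi$-module, let $d\mid n$, and let $\Phi_d$ be the $d$-th cyclotomic
polynomial. Write the finite $\Z[\zeta_d]$-module $A/\Phi_d(\tau)A$ as
$\bigoplus_i\Z[\zeta_d]/\mathfrak b_i$, and put
$\mathfrak a_d(A)=\prod_i\mathfrak b_i$.

\begin{theorem}\label{tmain2}
Let $p$, $n$ and $K$ be as in Theorem \ref{tkey}. Let $G=H\rtimes\pi$,
where $H$ is a finite abelian group of exponent $e$ prime to $n$, and
suppose that $\zeta_e\in K$. Put $\widehat H=\Hom(H,K^\times)$. Assume that
{\rm(i)} $\mathfrak a_d(\widehat H)$ is principal for every proper divisor
$d$ of $n$, and {\rm(ii)} $\mathfrak a_n(\widehat H)$ is principal or lies
in the class of a prime ideal above $p$. Then $K(G)$ is rational over $K$.
\end{theorem}

In particular, the condition in Theorem \ref{tKZ} is not necessary in any
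sufficiently large characteristic.

\begin{corollary}\label{cor}
Let $p$ be a prime with $p\in\{47,53,59\}$ or $p\geq73$, and put $n=p-1$.
There is a set of primes $q\equiv1\pmod n$ of positive density such that
the primes of $\Z[\zeta_n]$ above $q$ are not principal, and yet
$K(C_q\rtimes C_n)$ is rational over every field $K$ of characteristic $p$
with $\zeta_q\in K$. Here $C_n$ acts faithfully on $C_q$.
\end{corollary}

The idea behind Theorem \ref{tkey} is to realize the fixed field as the
field of constants of a derivation $D$, and then to exchange the dependent
and the independent variable. In characteristic $p$, any non-constant
function $y$ generates the whole field over the constants. So $D=f\,d/dy$,
where $1/f$ is a polynomial in $y$ of degree less than $p$, and the
coefficients of a closely related polynomial serve as new coordinates. The
ingredients are classical: Jacobson's identity for logarithmic derivatives
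\cite{Ja}, and the fact that $D^p$ is proportional to $D$ in the Witt
algebra (see \cite{EF} and \cite[Section 9]{ST}). The construction was
suggested by the role of $\F_p^\times$ as the Weyl group of that algebra
\cite{Pr}. A change of coordinates on a quotient is also the heart of the
recent solution of Noether's problem for alternating groups \cite{STZ},
though the construction there is different.

The method uses inseparability in an essential way. We do \emph{not} decide
whether $\mathbb C(C_{139}\rtimes C_{23})$ is stably rational, and we do
not know whether Theorem \ref{tkey} holds when $(p-1)/n\geq4$. Theorem
\ref{tmain1} does show that stable rationality for $n=23$ cannot be
disproved by an argument valid in all characteristics prime to $|G|$.

Section \ref{s2} collects known results and two lemmas. Theorem \ref{tkey}
is proved in Section \ref{s3}, Theorem \ref{tmain1} in Section \ref{s4},
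and Theorem \ref{tmain2} with its corollary in Section \ref{s5}.

\section{Preliminaries}
\label{s2}

We begin with two standard ways of removing variables.

\begin{theorem}[{\cite[Theorem 1]{HK}}]\label{tHK}
Let a finite group $G$ act on $L(x_1,\dots,x_r)$, preserving the field $L$
and acting faithfully on it. Suppose that $G$ acts on $x_1,\dots,x_r$ by
affine substitutions with coefficients in $L$. Then
$L(x_1,\dots,x_r)^G=L^G(z_1,\dots,z_r)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.1]{AHK}}]\label{tAHK}
Let a finite group $G$ act on $L(x)$, preserving the field $L$, with
$\sigma(x)=a_\sigma x+b_\sigma$ and $a_\sigma,b_\sigma\in L$ for all
$\sigma\in G$. Then $L(x)^G=L^G(z_1)$.
\end{theorem}

From now on $\pi=\langle\tau\rangle$ is cyclic of order $n$. A
$\pi$-lattice $E$ is \emph{flabby} if $\widehat H^{-1}(\pi',E)=0$ for all
subgroups $\pi'$. Let $F_\pi$ be the monoid of flabby lattices modulo
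permutation direct summands. Every $\pi$-lattice $M$ fits in an exact
sequence $0\to M\to P\to E\to0$ with $P$ a permutation lattice and $E$
flabby. The class $[M]^{fl}=[E]\in F_\pi$ is well defined and additive in
direct sums \cite{CTS}. A projective lattice $M$ is flabby, and
$[M]^{fl}=-[M]$. The next two theorems are also stated in
\cite[Theorems 2.5, 4.1 and 4.2]{KZ}.

\begin{theorem}[{\cite[Theorems 1.6 and 1.11]{EM1},
\cite[Theorems 1.7 and 2.6]{Le}}]\label{tLe}
Let $\pi$ act faithfully on a field $L$, and let $M$ be a $\pi$-lattice.
\begin{enumerate}
\item $L(M)^\pi$ is stably rational over $L^\pi$ if and only if
$[M]^{fl}=0$.
\item If $M$ is projective and $M/\Phi_d(\tau)M$ is a free
$\Z[\zeta_d]$-module for every $d\mid n$, then $L(M)^\pi$ is rational over
$L^\pi$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite{EM2}, \cite[Theorem 2.10]{Sw2}}]\label{tF}
The monoid $F_\pi$ is a group, isomorphic to
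$\bigoplus_{d\mid n}\Cl(\Z[\zeta_d])$. The $d$-th component of the image of
$[E]$ is the Steinitz class of $E/\Phi_d(\tau)E$ modulo torsion.
\end{theorem}

By \cite{Le}, the field $\Q(C_p)$ is rational if and only if
$\Z[\zeta_{p-1}]$ has an element of norm $\pm p$. The theorem of Plans can
therefore be stated as follows.

\begin{theorem}[Plans \cite{Pl}]\label{tPl}
The primes of $\Z[\zeta_{p-1}]$ above a prime number $p$ are principal if
and only if $p\leq43$ or $p\in\{61,67,71\}$.
\end{theorem}

\begin{lemma}\label{lproj}
Let $0\to M\to(\Z\pi)^r\to A\to0$ be exact, with $A$ finite of order prime
to $n$. Then $M$ is projective, and $M/\Phi_d(\tau)M$ has Steinitz class
$[\mathfrak a_d(A)]$ for every $d\mid n$.
\end{lemma}

\begin{proof}
For a prime $\ell\mid n$, the module $M\otimes\Z_\ell$ is free over
$\Z_\ell\pi$. For $\ell\nmid n$, every $\Z_\ell\pi$-lattice is projective.
Hence $M$ is projective, and $M/\Phi_d(\tau)M$ is torsion-free. In the
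exact sequence
\[
M/\Phi_d(\tau)M\longrightarrow\Z[\zeta_d]^r\longrightarrow
A/\Phi_d(\tau)A\longrightarrow0,
\]
the first map becomes bijective after tensoring with $\Q$, so it is
injective. This gives the Steinitz class.
\end{proof}

Apply the lemma to $A=\Z\pi/M_t=\F_p$, on which $\tau$ acts as $t$. For
$d\mid n$ we have $\Phi_d(t)\equiv0\pmod p$ only when $d=n$. So $M_t$ is
projective, and
\begin{equation}\label{eMt}
M_t/\Phi_d(\tau)M_t\simeq\Z[\zeta_d]\quad(d<n),\qquad
M_t/\Phi_n(\tau)M_t\simeq\mathfrak p_t.
\end{equation}
As $t$ varies, $\mathfrak p_t$ runs through all the primes above $p$. We
also put
\[
N_t=\Hom_{\Z\pi}(M_t,\Z\pi).
\]
This is a projective lattice of rank $n$ over $\Z$, and
$N_t/\Phi_d(\tau)N_t$ is the dual of $M_t/\Phi_d(\tau)M_t$ over
$\Z[\zeta_d]$. Thus $M_t\oplus N_t$ satisfies the hypothesis of Theorem
\ref{tLe}(2), and $[N_t]=-[M_t]$ in $F_\pi$.

The following lemma is Jacobson's identity \cite{Ja} in the form that we
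need. We include a short proof.

\begin{lemma}\label{llog}
Let $E=C(y)$ be an extension of degree $p$ of a field $C$ of characteristic
$p$, with $b=y^p\in C$. Let $\partial$ be the $C$-derivation of $E$ with
$\partial y=1$. Define $\rho:E\to C$ by
$\rho(\sum_{i=0}^{p-1}c_iy^i)=c_{p-1}$. Then
\[
\rho(\partial u/u)=(\partial u/u)^p\qquad\text{for all }u\in E^\times.
\]
\end{lemma}

\begin{proof}
Extend $\partial$ and $\rho$ linearly to
$E\otimes_C\overline C=\overline C[Y]/(Y^p-b)$, where $\overline C$ is an
algebraic closure of $C$. In this ring $u=c\prod_i(y-a_i)$ with
$c,a_i\in\overline C$. Each factor is a unit, since $u$ is. Therefore
\[
\frac{\partial u}{u}=\sum_i\frac1{y-a_i}
=\sum_i\frac{(y-a_i)^{p-1}}{b-a_i^p}.
\]
Applying $\rho$ to the last sum gives $\sum_i(b-a_i^p)^{-1}$, which is the
$p$-th power of the middle sum.
\end{proof}

\section{Proof of Theorem \ref{tkey}}
\label{s3}

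Put $m=(p-1)/n$, and regard $t$ as an element of $\F_p\subset K$. The
hypothesis $m\leq3$ is used only in the last step.

\emph{Step 1.} Let $E=K(s,\,x_j:j\in\F_p)$ be a rational function field in
$p+1$ variables. Define a $K$-automorphism $\tau$ of order $n$ and a
$K$-derivation $D$ by
\begin{align*}
\tau\ &:\ s\mapsto ts,\quad x_j\mapsto x_{tj},\\
D\ &:\ s\mapsto0,\quad\ \,x_j\mapsto js\,x_j.
\end{align*}
Both $\tau D$ and $D\tau$ kill $s$ and send $x_j$ to $tjs\,x_{tj}$, so
$\tau D=D\tau$.

Let $N$ be the group of monomials $\prod_jx_j^{a_j}$ with $\sum_jja_j=0$ in
$\F_p$, and put $C=K(s)(N)$. Then $D$ vanishes on $C$, and $[E:C]=p$. Since
$D\neq0$, the field $C$ is the field of constants of $D$. It is stable
under $\pi$. We put
\[
F'=E^\pi,\qquad F=C^\pi.
\]
As $s\in C$, we have $[E:F']=[C:F]=n$. Hence $[F':F]=p$.

\emph{Step 2.} We identify $F$. Choose integers $j_1=1,j_2,\dots,j_m$
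representing the cosets of $\langle t\rangle$ in $\F_p^\times$, and define
\[
u_{ki}=x_{t^ij_k}\big/\,x_{t^i}^{\,j_k}\qquad(2\leq k\leq m,\ 0\leq i<n).
\]
The elements $x_0$, $u_{ki}$ and $x_{t^i}$ form a basis of the group of all
monomials in the $x_j$. The elements $x_0$ and $u_{ki}$ lie in $N$, and
$\tau$ permutes them. A monomial $\prod_ix_{t^i}^{a_i}$ lies in $N$ if and
only if $\sum_ia_i\tau^i\in M_t$. Consequently
$C=K(M_t)(s,x_0,u_{ki})$. There are $2+(m-1)n=p+1-n$ adjoined variables,
and $\pi$ acts linearly on them. By Theorem \ref{tHK},
\[
F=K(M_t)^\pi(z_1,\dots,z_{p+1-n}).
\]
So we must prove that $F$ is rational over $K$. Its transcendence degree is
$p+1$.

\emph{Step 3.} We describe $F'$. Put $T=s^n$, $y=\sum_jx_j$, and
\[
y_i=D^iy=s^i\sum_{j\in\F_p}j^ix_j\qquad(0\leq i\leq p-1),
\]
with $0^0=1$. Since $\tau$ fixes $y$ and commutes with $D$, it fixes every
$y_i$. The Vandermonde matrix $(j^i)$ is invertible, so
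$E=K(s,y_0,\dots,y_{p-1})$. It follows that
\begin{equation}\label{eF'}
F'=K(T,\,y,\,Dy,\dots,D^{p-1}y).
\end{equation}

\emph{Step 4.} We now take $y$ as the independent variable. Put $f=Dy$ and
$b=y^p$. Then $f\in F'$ is non-zero and $b\in F$. In particular
$y\notin C$, so $1,y,\dots,y^{p-1}$ is a basis of $E$ over $C$, and also a
basis of $F'$ over $F$. Let $\partial$ and $\rho$ be as in Lemma
\ref{llog}. Then $\rho(F')\subset F$. Moreover $D=f\partial$, because these
two $C$-derivations agree on $y$.

From $Dx_1=sx_1$ we get $\partial x_1/x_1=s/f$. Lemma \ref{llog} gives
$s\,\rho(1/f)=s^p/f^p$. Thus the element $h=\rho(1/f)$ of $F$ satisfies
\[
h=s^{p-1}/f^p=T^m/f^p.
\]
Define $w=f^n/T\in F'$. Using $mn=p-1$, we find
\[
w^m=\frac{f^{p-1}}{T^m}=\frac1{hf},\qquad
h^nw^p=\frac{T^{p-1}}{f^{np}}\cdot\frac{f^{np}}{T^p}=\frac1T.
\]
We record these identities, together with the result of applying $\rho$ to
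the first one:
\begin{equation}\label{ethree}
f=\frac1{h\,w^m},\qquad T=\frac1{h^nw^p},\qquad\rho(w^m)=1.
\end{equation}

\emph{Step 5.} Write $w=w_0+w_1y+\dots+w_{p-1}y^{p-1}$ with $w_i\in F$. We
claim that
\begin{equation}\label{eF}
F=K(h,\,b,\,w_0,\dots,w_{p-1}).
\end{equation}
Call the right-hand side $F_0$, so that $F_0\subset F$. We have
$w^p=\sum_iw_i^pb^i\in F_0$. By \eqref{ethree}, $T\in F_0$ and
$f\in F_0(y)$. The field $F_0(y)$ is stable under $\partial$, since
$\partial$ kills $F_0$. It is therefore stable under $D=f\partial$, and it
contains all the generators in \eqref{eF'}. Hence $F_0(y)=F'$. As
$y^p\in F_0$, we get $[F':F_0]\leq p=[F':F]$. This proves \eqref{eF}.

\emph{Step 6.} It remains to eliminate one of the $p+2$ generators in
\eqref{eF}. Let $W_0,\dots,W_{p-1}$ and $Y$ be indeterminates. For
$k\geq1$, let $R_k\in K[W_0,\dots,W_{p-1}]$ be the coefficient of
$Y^{kp-1}$ in $(\sum_iW_iY^i)^m$. It is homogeneous of degree $m$, and it
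vanishes if $kp-1>m(p-1)$. Write $\mathbf w=(w_0,\dots,w_{p-1})$. The
relation $\rho(w^m)=1$ reads
\begin{equation}\label{ehyp}
R_1(\mathbf w)+b\,R_2(\mathbf w)+b^2R_3(\mathbf w)+\dots=1.
\end{equation}

We shall use the following observation. If $R_1(\mathbf w)=1$, then no
non-zero homogeneous polynomial $S$ vanishes at $\mathbf w$. Indeed, every
irreducible factor of $S$ is homogeneous and so vanishes at the origin,
whereas $R_1-1$ does not. Thus $S$ and $R_1-1$ are coprime. If both
vanished at $\mathbf w$, then $K(\mathbf w)$ would have transcendence
degree at most $p-2$. By \eqref{eF}, $F$ would have transcendence degree at
most $p$, which is false.

\emph{Case I.} $m=1$. Relation \eqref{ehyp} is $w_{p-1}=1$, so
$F=K(h,b,w_0,\dots,w_{p-2})$.

\emph{Case II.} $m=2$. Here $p$ is odd and $R_k=0$ for $k\geq2$. Relation
\eqref{ehyp} is
\[
2w_0w_{p-1}+\sum_{i=1}^{p-2}w_iw_{p-1-i}=1.
\]
The observation with $S=W_0$ gives $w_0\neq0$. We can solve for $w_{p-1}$,
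and again $F=K(h,b,w_0,\dots,w_{p-2})$.

\emph{Case III.} $m=3$. Here $p\geq7$ and $R_k=0$ for $k\geq3$, so
$R_1(\mathbf w)+bR_2(\mathbf w)=1$. The polynomial $R_2$ is non-zero,
because it contains the term $3W_1W_{p-1}^2$. If $R_2(\mathbf w)=0$, then
$R_1(\mathbf w)=1$, contrary to the observation with $S=R_2$. So we can
solve for $b$, and $F=K(h,w_0,\dots,w_{p-1})$.

In each case $F$ has transcendence degree $p+1$ over $K$ and is generated
by $p+1$ elements. Hence it is rational over $K$. \qed

\begin{remark}
The description \eqref{eF}, \eqref{ehyp} of $F$ holds for every $m$. For
$m\geq4$ the relation is no longer linear in $b$, and this is where the
argument stops. By \eqref{ethree}, the parameter $T$ of the cyclic cover
becomes $h^{-n}(\sum_iw_i^pb^i)^{-1}$ in the new coordinates. So there is
no conflict with Theorem \ref{tLe}(1), which concerns rationality over
$K(T)$.
\end{remark}

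\section{Proof of Theorem \ref{tmain1}}
\label{s4}

For all six pairs, $(p-1)/n$ equals $1$ or $2$, so Theorem \ref{tkey}
applies. Also $\zeta_n\in\F_p\subset K$. We first show that the primes
above $p$ account for all the non-trivial ideal classes.

\begin{lemma}\label{lclass}
Let $(n,p)$ be as in Theorem \ref{tmain1}. Then $\Cl(\Z[\zeta_d])$ is
trivial for every proper divisor $d$ of $n$. Every non-trivial class in
$\Cl(\Z[\zeta_n])$ contains a prime $\mathfrak p_t$ above $p$.
\end{lemma}

\begin{proof}
The first assertion follows from \cite{MM}. For the second, the primes
above $p$ are conjugate. So it is enough to show that they are not
principal, and that the Galois group of $\Q(\zeta_n)$ is transitive on the
non-trivial classes.

For $n\neq56$ we have $\Z[\zeta_n]=\Z[\zeta_{p-1}]$, and Theorem \ref{tPl}
shows that $\mathfrak p_t$ is not principal. For $n=56$, the field
$\Q(\zeta_{56})$ contains $\Q(\sqrt{-14})$. The norm of a generator of
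$\mathfrak p_t$ to this subfield would give an integer solution of
$u^2+14v^2=113$, and there is none.

The class number of $\Q(\zeta_n)$ is $2$ for $n=39,56$, is $3$ for
$n=23,52,72$, and is $8$ for $n=29$. In all these cases the maximal real
subfield has class number one (see \cite{Ma} and the tables in \cite{Wa}).
For class number $2$, transitivity is trivial. For class number $3$,
complex conjugation inverts every class, because
$\mathfrak a\overline{\mathfrak a}$ is extended from the real subfield. So
it exchanges the two non-trivial classes.

Finally let $n=29$, and let $\Delta$ be the subgroup of order $7$ of the
Galois group. Its fixed field is the imaginary cyclic quartic field of
conductor $29$, which has class number one \cite{Se}. Hence
$\prod_{\delta\in\Delta}\delta(c)=1$ for every class $c$. A class fixed by
$\Delta$ thus satisfies $c^7=1$, so it is trivial. The seven non-trivial
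classes therefore form one $\Delta$-orbit.
\end{proof}

The passage from representations to lattices is standard (compare
\cite{Haj,Ka}). We give it with the count of variables that we need. For
$d\mid n$, let $I_d$ be the kernel of the augmentation
$\Z[\pi/\langle\tau^d\rangle]\to\Z$.

\begin{lemma}\label{lred}
Let $H$ be an abelian normal subgroup of a finite group $G$ of exponent
$e$, with $G/H=\pi$. Assume that $\zeta_e\in K$, and let $V$ be a
finite-dimensional representation of $G$ over $K$. Then there are divisors
$d_1,\dots,d_r$ of $n$ with sum $\dim V$, and a $\pi$-sublattice $M$ of
finite index in $I=\bigoplus_iI_{d_i}$, such that
$K(V)^G=K(M)^\pi(z_1,\dots,z_r)$.
\end{lemma}

\begin{proof}
Choose $\alpha\in G$ mapping to $\tau$, and let $o$ be its order, so that
$n\mid o\mid e$. The dual space $V^*$ is the sum of its $H$-weight spaces,
and $\alpha$ permutes them in orbits whose lengths divide $n$.

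Take one weight space from an orbit of length $d$. The operator $\alpha^d$
is diagonalizable on it. Its eigenvalues are $(o/d)$-th roots of unity, so
each has the form $\xi^d$ with $\xi\in K$. For each vector $x$ of an
eigenbasis, with eigenvalue $\xi^d$, put $x_j=\xi^{-j}\alpha^j\cdot x$. The
index $j$ may be read modulo $d$.

Doing this for all orbits, we obtain a basis
$\{x_{ij}:1\leq i\leq r,\ j\in\Z/d_i\Z\}$ of $V^*$. It consists of
$H$-eigenvectors, and $\alpha\cdot x_{ij}=\xi_ix_{i,j+1}$ with
$\xi_i\in K^\times$. The ratios $x_{i,j+1}/x_{ij}$ generate a multiplicative
group isomorphic to $I$. On this group $\alpha$ acts as $\tau$, without
scalar factors. We have $K(V)=K(I)(x_{10},\dots,x_{r0})$, and every element
of $G$ multiplies $x_{i0}$ by an element of $K(I)$. Applying Theorem
\ref{tAHK} $r$ times gives $K(V)^G=K(I)^G(z_1,\dots,z_r)$.

Since $H$ acts on monomials by characters, $K(I)^H=K(M)$, where $M$ is the
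lattice of $H$-invariant monomials. It has finite index in $I$, and it is
$\pi$-stable because $H$ is normal.
\end{proof}

\emph{Step 1.} We prove (1). Let $L=K(s)$ with $\tau(s)=\zeta_ns$. By
Theorem \ref{tAHK}, $L(M)^\pi=K(M)^\pi(z_1)$ for every lattice $M$. So it
suffices to show that $L(M)^\pi$ is stably rational over $K$.

If $[M]^{fl}=0$, this follows from Theorem \ref{tLe}(1), since
$L^\pi=K(s^n)$. Suppose that $[M]^{fl}\neq0$. By Theorem \ref{tF}, formula
\eqref{eMt} and Lemma \ref{lclass}, every non-zero element of $F_\pi$ is of
the form $[M_t]$. Choose $t$ with $[M]^{fl}=-[M_t]$. Since
$[N_t]^{fl}=-[N_t]=[M_t]$, we have $[M\oplus N_t]^{fl}=0$. Consider the
field
\[
\Omega=L(M\oplus N_t\oplus M_t)^\pi.
\]
By Theorem \ref{tLe}(1), applied to the field $L(M_t)$ and the lattice
$M\oplus N_t$, it is stably rational over $L(M_t)^\pi$. By Theorem
\ref{tkey}, it is therefore stably rational over $K$. By Theorem
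\ref{tLe}(2), applied to the field $L(M)$ and the lattice $N_t\oplus M_t$,
it is rational over $L(M)^\pi$. Hence $L(M)^\pi$ is stably rational over
$K$. This proves (1), and (2) follows from Lemma \ref{lred}.

\emph{Step 2.} From now on $n$ is $23$ or $29$. We regard
$\Z[\zeta_n]$-modules as $\pi$-modules, with $\tau$ acting as $\zeta_n$. We
claim that for every non-zero ideal $\mathfrak a$ of $\Z[\zeta_n]$,
\begin{equation}\label{eideal}
K(\mathfrak a)^\pi(z_1,\dots,z_{p+2-n})\ \text{is rational over }K.
\end{equation}

The lattice $\Z[\zeta_n]$ is isomorphic to $I_n$, and $K(I_n)$ is the
function field of the projectivized regular representation of $\pi$.
Diagonalizing that representation, we get
\begin{equation}\label{elin}
K(I_n)=K(s_1,\dots,s_{n-1}),\qquad\tau:s_i\mapsto\zeta_n^is_i.
\end{equation}
So \eqref{eideal} follows from Fischer's theorem when $\mathfrak a$ is
principal.

Otherwise $\mathfrak a\simeq\mathfrak p_t$ for some $t$, by Lemma
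\ref{lclass}. Put $M_t^0=M_t\cap(\tau-1)\Z\pi$. Identify $(\tau-1)\Z\pi$
with $\Z[\zeta_n]$ by $(\tau-1)a(\tau)\mapsto a(\zeta_n)$. Since
$t\not\equiv1\pmod p$, this identifies $M_t^0$ with $\mathfrak p_t$. The
quotient $M_t/M_t^0$ is $\Z$ with trivial action. By Theorem \ref{tAHK},
$K(M_t)^\pi=K(\mathfrak p_t)^\pi(z_1)$. Now \eqref{eideal} follows from
Theorem \ref{tkey}.

\emph{Step 3.} We prove (3). Let $M$ be the lattice of Lemma \ref{lred}.
Since $n$ is prime, each $d_i$ is $1$ or $n$. So $M$ is a torsion-free
$\Z[\zeta_n]$-module, say of rank $k$. If $k=0$, then $K(V)^G$ is rational.
If $k\geq1$, Steinitz's theorem gives
$M\simeq\mathfrak a\oplus\Z[\zeta_n]^{k-1}$ for a non-zero ideal
$\mathfrak a$. The group $\pi$ acts faithfully on $K(\mathfrak a)$. By
\eqref{elin} and Theorem \ref{tHK}, $K(M)^\pi$ is rational over
$K(\mathfrak a)^\pi$. Comparing transcendence degrees, we obtain
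\[
K(V)^G=K(\mathfrak a)^\pi(z_1,\dots,z_{\dim V+1-n}).
\]
By \eqref{eideal}, this field is rational over $K$ when $\dim V\geq p+1$.

Finally take for $V$ the regular representation. If $|H|\geq3$, then
$\dim V\geq3n\geq2n+2=p+1$. If $|H|\leq2$, then $H$ is central, so $G$ is
abelian and Fischer's theorem applies. \qed

\section{Proof of Theorem \ref{tmain2}}
\label{s5}

Since $\zeta_n\in K$, Fischer's theorem allows us to assume that $H\neq1$.
The group $\pi$ acts on $\widehat H$ by
$(\tau\chi)(h)=\chi(\tau^{-1}h\tau)$.

\emph{Step 1.} Choose distinct characters $\chi_1,\dots,\chi_r$ generating
the group $\widehat H$, with $r\leq\log_2|H|$. Define
\[
X_i=\sum_{h\in H}\chi_i(h)^{-1}x(h),\qquad x_{ij}=\tau^j\cdot X_i
\qquad(1\leq i\leq r,\ j\in\Z/n\Z).
\]
The $x_{ij}$ are linearly independent, and
\begin{align*}
h\ &:\ x_{ij}\mapsto(\tau^j\chi_i)(h)\,x_{ij}\qquad(h\in H),\\
\tau\ &:\ x_{ij}\mapsto x_{i,j+1}.
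\end{align*}
They span a faithful $G$-subspace of the regular representation. The
$H$-invariant monomials in the $x_{ij}$ form the kernel $M$ of the
surjection $(\Z\pi)^r\to\widehat H$ that sends the $i$-th basis vector to
$\chi_i$. By Theorem \ref{tHK},
\begin{equation}\label{eKG}
K(G)=K(M)^\pi(z_1,\dots,z_{n(|H|-r)}).
\end{equation}
By Lemma \ref{lproj}, $M$ is projective, and $M/\Phi_d(\tau)M$ has Steinitz
class $[\mathfrak a_d(\widehat H)]$. The group $\pi$ acts faithfully on
$K(M)$.

\emph{Step 2.} Suppose that $\mathfrak a_n(\widehat H)$ is principal. Then
$M$ satisfies the hypothesis of Theorem \ref{tLe}(2). Take $L=K(s)$ with
$\tau(s)=\zeta_ns$. The field $K(M)^\pi(z_1)=L(M)^\pi$ is rational over
$K(s^n)$, and hence over $K$. Since $|H|>r$, formula \eqref{eKG} shows that
$K(G)$ is rational.

\emph{Step 3.} Suppose that $\mathfrak a_n(\widehat H)$ is not principal.
By (ii), it lies in the class of $\mathfrak p_t$ for some $t$. By (i) and
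\eqref{eMt}, both $M\oplus N_t$ and $M_t\oplus N_t$ satisfy the hypothesis
of Theorem \ref{tLe}(2). Therefore $K(M\oplus N_t\oplus M_t)^\pi$ is
rational over $K(M_t)^\pi$, and also over $K(M)^\pi$. Counting variables,
we get
\[
K(M)^\pi(z_1,\dots,z_{2n})\simeq K(M_t)^\pi(z_1,\dots,z_{(r+1)n})
\quad\text{over }K.
\]
Adjoin two more variables to both sides. Since $p\leq3n+1$, we have
$(r+1)n+2\geq p+1-n$. By Theorem \ref{tkey}, the field
$K(M)^\pi(z_1,\dots,z_{2n+2})$ is rational over $K$.

It remains to check that \eqref{eKG} has enough variables. The ring
$\Z[\zeta_n]$ has a non-principal ideal, so $n\geq23$. As
$\mathfrak a_n(\widehat H)$ is not the unit ideal, $\widehat H$ has a
quotient $\Z[\zeta_n]/\mathfrak q$, where $\mathfrak q$ is a prime not
dividing $n$. This finite field contains an element of multiplicative order
$n$, so $|H|\geq n+1\geq24$. Hence $|H|-r\geq|H|-\log_2|H|\geq3$, and
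$n(|H|-r)\geq3n\geq2n+2$. Thus $K(G)$ is rational over $K$. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Fix a prime $\mathfrak p$ of $\Z[\zeta_n]$ above $p$. It is not principal,
by Theorem \ref{tPl}. Consider the primes $q\neq p$ with $q\equiv1\pmod n$
such that some prime ideal above $q$ lies in the class of $\mathfrak p$.
They have positive density, by Chebotarev's theorem applied to the Hilbert
class field of $\Q(\zeta_n)$. For such a $q$, every prime above $q$ lies in
the class of a conjugate of $\mathfrak p$. In particular it is not
principal.

Let $H=C_q$, with $\pi$ acting faithfully. Then $\mathfrak a_d(\widehat H)$
is the unit ideal for $d<n$, and $\mathfrak a_n(\widehat H)$ is a prime
above $q$. Hence Theorem \ref{tmain2} applies.
\end{proof}

\begin{thebibliography}{AAAA}

\bibitem[AHK]{AHK}
H. Ahmad, M. Hajja and M. Kang, Rationality of some projective linear
actions, {\it J. Algebra} {\bf 228} (2000), 643--658.

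\bibitem[CH]{CH}
H. Chu and S. Huang, Noether's problem on semidirect product groups,
arXiv:1704.07053.

\bibitem[CTS]{CTS}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, La $R$-\'equivalence sur les
tores, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 10} (1977), 175--229.

\bibitem[EF]{EF}
T. J. Evans and D. Fuchs, On the restricted Lie algebra structure for the
Witt Lie algebra in finite characteristic, arXiv:math/0111271.

\bibitem[EM1]{EM1}
S. Endo and T. Miyata, Invariants of finite abelian groups, {\it J. Math.
Soc. Japan} {\bf 25} (1973), 7--26.

\bibitem[EM2]{EM2}
S. Endo and T. Miyata, On a classification of the function fields of
algebraic tori, {\it Nagoya Math. J.} {\bf 56} (1975), 85--104.

\bibitem[Ha]{Ha}
G. K. Haeuslein, On the invariants of finite groups having an abelian
normal subgroup of prime index, {\it J. London Math. Soc.} {\bf 3} (1971),
355--360.

\bibitem[Haj]{Haj}
M. Hajja, Rational invariants of meta-abelian groups of linear
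automorphisms, {\it J. Algebra} {\bf 80} (1983), 295--305.

\bibitem[HK]{HK}
M. Hajja and M. Kang, Some actions of symmetric groups, {\it J. Algebra}
{\bf 177} (1995), 511--535.

\bibitem[Ja]{Ja}
N. Jacobson, Abstract derivation and Lie algebras, {\it Trans. Amer. Math.
Soc.} {\bf 42} (1937), 206--224.

\bibitem[Ka]{Ka}
M. Kang, Rationality problem for some meta-abelian groups, {\it J. Algebra}
{\bf 322} (2009), 1214--1219.

\bibitem[KZ]{KZ}
M. Kang and J. Zhou, Noether's problem for some semidirect products,
arXiv:1703.01010.

\bibitem[Le]{Le}
H. W. Lenstra, Jr., Rational functions invariant under a finite abelian
group, {\it Invent. Math.} {\bf 25} (1974), 299--325.

\bibitem[Ma]{Ma}
J. M. Masley, Solution of small class number problems for cyclotomic
fields, {\it Compositio Math.} {\bf 33} (1976), 179--186.

\bibitem[Mi]{Mi}
I. M. Michailov, Noether's problem for abelian extensions of cyclic
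$p$-groups, arXiv:1301.7284.

\bibitem[MM]{MM}
J. M. Masley and H. L. Montgomery, Cyclotomic fields with unique
factorization, {\it J. Reine Angew. Math.} {\bf 286/287} (1976), 248--256.

\bibitem[Pl]{Pl}
B. Plans, On Noether's rationality problem for cyclic groups over $\Q$,
{\it Proc. Amer. Math. Soc.} {\bf 145} (2017), 2407--2409.

\bibitem[Pr]{Pr}
A. Premet, The theorem on restriction of invariants, and nilpotent elements
in $W_n$, {\it Math. USSR-Sb.} {\bf 73} (1992), 135--159.

\bibitem[Se]{Se}
B. Setzer, The determination of all imaginary, quartic, abelian number
fields with class number $1$, {\it Math. Comp.} {\bf 35} (1980),
1383--1386.

\bibitem[ST]{ST}
S. Schr\"oer and N. Tziolas, The structure of Frobenius kernels for
automorphism group schemes, arXiv:2105.07860.

\bibitem[STZ]{STZ}
F. Scavia, Y. Tschinkel and Z. Zhang, Noether's problem for alternating
groups, arXiv:2612.15264.

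\bibitem[Sw1]{Sw1}
R. G. Swan, Invariant rational functions and a problem of Steenrod,
{\it Invent. Math.} {\bf 7} (1969), 148--158.

\bibitem[Sw2]{Sw2}
R. G. Swan, The flabby class group of a finite cyclic group, in ``Fourth
International Congress of Chinese Mathematicians'', Amer. Math. Soc.,
Providence, 2010.

\bibitem[Wa]{Wa}
L. C. Washington, ``Introduction to cyclotomic fields'', second edition,
Graduate Texts in Math. vol. 83, Springer-Verlag, New York, 1997.

\end{thebibliography}
\end{document}
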